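# Selftrapping without Bound States in Two-band Nonlinear Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that a nonlinear tight-binding lattice can selftrap a single-site excitation only if it supports a stationary bound state. We show that this is false. For a nonlinear impurity in a strongly coupled bilayer, we prove escape below, and trapping for all time above, a threshold that is asymptotically exact at large coordination number. It is smaller than the bound-state threshold by a universal factor, which depends only on the nonlinearity exponent and equals 3/2 in the cubic case. For bilayers of the chain and of the square, triangular, cubic and Bethe lattices, the ratio of the two thresholds becomes exponentially small at large exponent. Trapping below the bound-state threshold also occurs in completely nonlinear, translation-invariant lattices.

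---

The Discrete Nonlinear Schrödinger (DNLS) equation is the standard model for the competition between hopping and local nonlinearity in polaron physics and in waveguide arrays. We write it as

$$i\dot\Psi_{\bf n}=\sum_{\bf m}H_{\bf nm}\Psi_{\bf m}+\chi_{\bf n}|\Psi_{\bf n}|^\alpha\Psi_{\bf n},\qquad \alpha>0,\quad \chi_{\bf n}\ge0. \tag{1}$$

The opposite sign convention follows by conjugation and $H\to-H$. Norm and energy are conserved. An excitation that starts on one site, with amplitude $c(t)$ there, is *selftrapped* if $P_0=\liminf_{T\to\infty}T^{-1}\int_0^T|c|^2dt>0$.

Bustamante and Molina [1] compared the critical nonlinearity for selftrapping, $\chi_c$, with that for a stationary bound state, $\chi_b$. Their numerical results on several lattices suggested a universal behavior for all DNLS lattices, with $\chi_c>\chi_b$, but they left the connection between the two thresholds unproved. Yue *et al.* [2] also expected this ordering, and used a contraction argument to obtain escape from a weak impurity in the cubic lattice. Sufficient conditions for trapping have been derived from energy conservation by Kevrekidis *et al.* [3] and, recently, by Shi and Wong [4]. These bounds are one-sided, and they neither locate $\chi_c$ nor order the two thresholds.

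In this Letter we do both for a class of lattices with two bands. Let Av denote the average over an angle $\phi$, and put

$$\beta={\rm Av}\,|\cos\phi|^{\alpha+2},\qquad \kappa=2^{1+\alpha/2}\beta . \tag{2}$$

Jensen's inequality gives $\kappa>1$. At large coordination number and strong interlayer hopping we find $\chi_c/\chi_b\to1/\kappa$, whatever the geometry of the layers.

The mechanism, mutual trapping of components from different bands, is known from multigap solitons [5]. Two-frequency DNLS breathers are due to Johansson and Aubry [6], and continuation from an averaged equation appears in Ref. [7]. Our stability argument combines the modulation method of Refs. [8,9] with Kato smoothing [10].

***Bound states.*** Consider a *host* lattice with a bounded, real, symmetric hopping matrix $h$, and a site $0$ with $h_{00}=0$. Let $b=\|h\|$ and $\xi=h|0\rangle$, and let $h'$ be $h$ with site $0$ removed. The Green function and self-energy are

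$$g(z)=\langle0|(z-h)^{-1}|0\rangle=\frac1{z-\Sigma(z)},\qquad \Sigma(z)=\langle\xi|(z-h')^{-1}|\xi\rangle . \tag{3}$$

We make two assumptions.

- (H1) The local spectral measure at $0$ has a density. It is supported on an interval $[b_-,b]$ and bounded away from zero on compact subsets of $(b_-,b)$.
- (H2) $S=\sup_{z\notin[-b,b]}|\Sigma(z)|$ is finite.

By (H2), the spectral density of $\xi$ for $h'$ is at most $S/\pi$, so $\|\xi\|^2\le2bS/\pi$. The five kinds of lattice in Ref. [1], with positive hopping, satisfy both assumptions. For (H2), note that their Green functions [11] stay away from zero on bounded sets.

The *bilayer* consists of two copies of the host, with corresponding sites joined by rungs of hopping $J$. We first place a single impurity $\chi>0$ at site $0$ of the first layer, and write $F(c)=\chi|c|^\alpha c$. The Green function at the impurity is

$$G(E)=\tfrac12[g(E-J)+g(E+J)].$$

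Unequal hoppings are not essential. Replacing each rung by a star with $n$ unit bonds, with the impurity at a center, gives the same problem with $J=\sqrt n$.

By a bound state we mean any solution $e^{-iEt}\Psi$ with $c\ne0$ and $\|\Psi\|\le1$. Smaller norms are allowed because a trapped excitation may lose probability to radiation. Let $\chi_b$ be the infimum of the values of $\chi$ that admit a bound state.

The equation $(E-H)\Psi=F(c)|0\rangle$ requires $-G'(E)=\|(E-H)^{-1}|0\rangle\|^2$ to be finite. By (H1), $E$ is then not interior to a band. It also gives $c=G(E)F(c)$ and $-G'(E)|F(c)|^2\le1$. Hence

$$G(E)\ge\frac1\chi,\qquad \chi\ge\frac{[-G'(E)]^{\alpha/2}}{G(E)^{\alpha+1}} . \tag{4}$$

Conversely, any $E$ outside the spectrum with $G(E)>0$ gives a bound state whenever the second inequality holds. It follows that

$$\lim_{J\to\infty}\chi_b=2^{1+\alpha/2}\chi_h,\qquad \chi_h=\inf_{x>b}\,[x-\Sigma(x)]\,[1-\Sigma'(x)]^{\alpha/2}, \tag{5}$$

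where $\chi_h$ is the threshold of the host alone.

Indeed, the choice $E=J+x$ gives the upper bound. For the lower bound, keep $\chi$ bounded. One of the numbers $E\mp J$ has modulus at least $J$ and contributes $O(1/J)$ to $G$. The other, $x$, then satisfies $g(x)=2G(E)[1+O(1/J)]>0$, so $x\ge b$. Inserting this and $-G'(E)\ge-g'(x)/2$ into (4) proves (5).

Cauchy's estimate gives $0\le-\Sigma'(b+t)\le S/t$. With $t=\sqrt{bS}$ we obtain

$$b-S\le 1/g(b)\le\chi_h\le b\,\bigl(1+\sqrt{S/b}\,\bigr)^{1+\alpha/2}. \tag{6}$$

Thus $\chi_h/b\to1$ when $S/b\to0$. We give two families with this property. In both, $g$ is continuous up to the real axis.

The first is a chain with unit hopping whose two bonds at site $0$ are weakened to $\sigma<1$. Here $\Sigma=\sigma^2(z-\sqrt{z^2-4})$, so $b=2$ and $S=2\sigma^2$.

The second is $\mathbb Z^d$ with unit hopping and $d$ large, for which $b=2d$ and

$$S\le C\sqrt d .$$

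To prove this, note that the Bessel functions obey

$$\sup_n|{\cal J}_n(2t)|\le(1+t^2)^{-\gamma} \tag{7}$$

for some $\gamma>0$. The left side is continuous, is less than one for $t\ne0$, equals $1-t^2+O(t^4)$ near zero, and is $O(t^{-1/3})$ at infinity [12].

For ${\rm Im}\,w\ge0$ we have $\sqrt d\,g(\sqrt d\,w)=-i\int_0^\infty e^{iws}k_d(s)\,ds$, where $k_d(s)={\cal J}_0(2s/\sqrt d)^d$. By (7), $k_d\to e^{-s^2}$ in $L^1$. Also,

$$|k_d'''|\le C(s+s^3)(1+s^2/d)^{-\gamma(d-3)},$$

which is bounded in $L^1$ for large $d$. Three integrations by parts give $\sqrt d\,g=1/w+O(|w|^{-3})$ uniformly in $d$, and this bounds $\Sigma/\sqrt d$ for large $|w|$. For bounded $w$, $\sqrt d\,g$ converges uniformly to the Green function of a Gaussian density, whose imaginary part does not vanish. The bound on $S$ follows.

***Selftrapping dynamics.*** Let $\psi_\pm$ be the sum and difference of the two layers, divided by $\sqrt2$. Write $\psi_\pm=(a_\pm,u_\pm)$, where $a_\pm$ is the amplitude at $0$ and $u_\pm$ is the remaining *tail*. Then $c=(a_++a_-)/\sqrt2$, and (1) becomes

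$$i\dot\psi_\pm=(h\pm J)\psi_\pm+{\cal F}_\pm(\psi),\qquad {\cal F}_\pm=2^{-1/2}F(c)|0\rangle . \tag{8}$$

The single-site excitation is $a_\pm=2^{-1/2}$, $u_\pm=0$. It populates both bands, and the beating between them strengthens the nonlinearity. The sharp measure of this effect is

$${\rm Av}\,|x+e^{i\phi}y|^{\alpha+2}\le\kappa\,(|x|^2+|y|^2)^{1+\alpha/2}. \tag{9}$$

To see this, shift $\phi$ and write the squared modulus as $(|x|^2+|y|^2)(1+t\cos\phi)$ with $0\le t\le1$. The average is even and convex in $t$, so it is largest at $t=1$.

For a fixed host and fixed $\alpha$ and $\chi$, we prove two statements.

**(I) Escape.** *Suppose that $g$ is continuous up to the real axis and $\beta\chi<1/g(b)$. For all sufficiently large $J$, every normalized solution has $c(t)\to0$ and is asymptotic to a free wave.*

**(II) Trapping.** *There are absolute constants $\epsilon_0$ and $C$ with the following property. Suppose that $v=\beta\chi>b$ and*

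$$\epsilon=\frac{(1+\alpha)\,S\,v^2}{(v-b)^3}\le\epsilon_0 . \tag{10}$$

*For all sufficiently large $J$, the single-site excitation keeps probability at least $1-C\epsilon$ on its rung for all $t\ge0$, and $P_0\ge\frac12-C\epsilon$. As $t\to\infty$ it approaches, up to two phases, an exact two-frequency breather plus a wave that leaves the rung.*

These statements fix the threshold. Take any family of hosts with continuous $g$ and $S/b\to0$, such as the two above, and fix $K=\chi/b$. Let $S/b$ be small enough and then $J$ large enough. By (5), (6), (I) and (II):

- the excitation escapes if $K<1/\beta$ and is trapped forever if $K>1/\beta$;
- bound states are absent if $K<\kappa/\beta$ and present if $K>\kappa/\beta$.

In this sense

$$\frac{\chi_c}b\to\frac1\beta,\qquad \frac{\chi_b}b\to\frac\kappa\beta,\qquad \frac{\chi_c}{\chi_b}\to\frac1\kappa<1. \tag{11}$$

For the cubic equation, $\beta=3/8$ and $\kappa=3/2$. There is permanent selftrapping, with no bound state at any energy, for $8/3<\chi/b<4$.

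For large exponents, no weak bonds or high dimensions are needed. Take any host of Ref. [1]. Its threshold $\chi_h$ is nondecreasing in $\alpha$. It is also positive at $\alpha=2$:

- for the chain it equals $2$;
- for the planar lattices, $-g'/g^3$ diverges at the band edge;
- for the cubic and Bethe lattices, $g(b)$ is finite.

Condition (10) holds once $v\ge\max\{2b,\,8(1+\alpha)S/\epsilon_0\}$. Since $\beta\sim\sqrt{2/\pi\alpha}$, trapping occurs at some $\chi=O(\alpha^{3/2})$, while (5) grows like $2^{\alpha/2}$. For large $J$, trapping therefore occurs at a nonlinearity

$$\chi=O(\alpha^{3/2}2^{-\alpha/2})\,\chi_b ,$$

even on the ordinary two-leg ladder. No inequality $\chi_c\ge{\rm const}\times\chi_b$ can hold for all lattices and exponents.

*Proof of (I).* Let $V=\chi|c|^\alpha$, let $f=Vc$ on $[0,T]$ and zero elsewhere, and put $I_T=\int_0^TV|c|^2dt$. Then $\|f\|^2\le\chi I_T$. Let $c^0$ be the impurity amplitude under the linear evolution. It is square integrable because the density of states is bounded. Duhamel's formula and Plancherel's theorem give

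$$I_T={\rm Re}\!\int\bar f c^0dt+\!\int{\rm Re}\,G\,|\hat f|^2d\omega,\qquad 2\!\int|{\rm Im}\,G|\,|\hat f|^2d\omega=\|\Psi(T)-e^{-iHT}\Psi(0)\|^2\le4, \tag{12}$$

where $G=G(\omega+i0)$.

Fix $\eta>0$. The set where ${\rm Re}\,g\ge g(b)+\eta$ is a compact subset of $(b_-,b)$, on which $|{\rm Im}\,g|$ is bounded below. Hence there is an $M$, independent of $J$, such that

$${\rm Re}\,G\le\tfrac12[g(b)+\eta]\,{\bf 1}_W+M|{\rm Im}\,G|+O(J^{-1/2}), \tag{13}$$

where $W$ is the union of the two windows $|\omega\mp J|\le\sqrt J$.

Let $Z=e^{-iJt}Z_++e^{iJt}Z_-$ be the part of $f$ with frequencies in $W$. We claim that, as $J\to\infty$ and uniformly in $T$,

$$\int V|Z|^2dt\le[2\beta\chi+o(1)]\,\|Z\|^2. \tag{14}$$

Divide time into intervals of length $\pi/J$. The functions $e^{\pm iJt}a_\pm$ have derivatives bounded by $b+\chi$, so freezing them on each interval changes $V$ by a uniform $o(1)$. Since $\|\dot Z_\pm\|\le\sqrt J\|Z_\pm\|$, replacing $Z_\pm$ by their means on each interval changes $Z$ by $O(J^{-1/2})\|Z\|$ in $L^2$.

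On each interval the relative phase $e^{2iJt}$ makes one full turn. For the frozen functions, Hölder's inequality and (9) give

$${\rm Av}\,|c|^\alpha|Z|^2\le\beta^{\frac\alpha{\alpha+2}}\kappa^{\frac2{\alpha+2}}(|Z_+|^2+|Z_-|^2)=2\beta(|Z_+|^2+|Z_-|^2).$$

Summing over the intervals proves (14).

Now $\|Z\|^2=\int\bar Zf\le I_T^{1/2}(\int V|Z|^2)^{1/2}$, so $\|Z\|^2\le[2\beta\chi+o(1)]I_T$. From (12) and (13),

$$I_T\le\|c^0\|\sqrt{\chi I_T}+2M+\{\beta\chi[g(b)+\eta]+o(1)\}I_T .$$

The last coefficient is less than one for small $\eta$ and large $J$. Thus $I_T$ is bounded in $T$. Since $\dot c$ is bounded, $c\to0$. Since $Vc\in L^2(0,\infty)$ and $G$ is bounded, the Duhamel integral converges, and so does $e^{iHt}\Psi(t)$. ∎

*Proof of (II).* We construct a family of exact breathers and then show that the solution stays near it.

*Step 1: breathers.* Work in a Banach space of host amplitudes on which $h$ is bounded and $\cal F$ is $C^1$. We seek solutions

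$$\psi_\pm=e^{-i\theta_\pm}Y_\pm(\phi),\qquad \phi=\theta_+-\theta_-,\qquad \dot\theta_\pm=\pm J+\delta_\pm,$$

where $Y$ is continuous and $2\pi$-periodic, with $Y(-\phi)=Y(\phi)^*$. Put $\Omega=2J+\delta_+-\delta_-$ and

$${\cal F}^\phi_+(Y)={\cal F}_+(Y_+,e^{i\phi}Y_-),\qquad {\cal F}^\phi_-(Y)={\cal F}_-(e^{-i\phi}Y_+,Y_-).$$

Split $Y$ into its real mean $\bar Y_\pm=(\rho_\pm,w_\pm)$ and a part $\tilde Y$ of mean zero. Equation (8) becomes

$$\begin{aligned}(\delta_\pm-h)\bar Y_\pm&={\rm Av}\,{\cal F}^\phi_\pm(Y),\\ \tilde Y_\pm&=\Omega^{-1}(i\partial_\phi)^{-1}\bigl[(h-\delta_\pm)\tilde Y_\pm+{\cal F}^\phi_\pm(Y)-{\rm Av}\,{\cal F}^\phi_\pm(Y)\bigr].\end{aligned} \tag{15}$$

We prescribe $\rho$ and solve for $(\delta,w,\tilde Y)$. The operator $(i\partial_\phi)^{-1}$ is bounded on continuous functions of mean zero. The system is therefore $C^1$ in all variables and in $1/J$, including at $1/J=0$. There it reduces to $\tilde Y=0$ and the *averaged equation*

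$$(\delta_\pm-h)\bar Y_\pm={\rm Av}\,{\cal F}^\phi_\pm(\bar Y).$$

Its Jacobian is then block triangular, with the identity in the $\tilde Y$ block.

Suppose that, on a compact set of $\rho$, the averaged equation has a continuous family of solutions with invertible Jacobian in $(\delta,w)$. The implicit function theorem then gives exact breathers $\Phi_J(\rho,\theta)$ for large $J$. Since also $\partial_\phi Y=O(1/J)$ by (15), they converge in $C^1$ to $(e^{-i\theta_\pm}\bar Y_\pm(\rho))$ as $J\to\infty$.

*Step 2: the averaged equation.* Put $\Delta=v-b$ and $R=b+\Delta/4$. As tails we take the vectors $\varphi(h')\xi$, with $\varphi$ analytic in $|\zeta|<R$ and continuous up to the boundary. Their norm is $\|\varphi(h')\xi\|_*=\sup|\varphi|$. The operator $h$ is bounded on this space, and $\|u\|\le\|\xi\|\,\|u\|_*$.

The averaged force is ${\rm Av}\,{\cal F}_\pm^\phi=v_\pm(\rho)\rho_\pm|0\rangle$, where

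$$v_\pm=\frac1{\sqrt2\rho_\pm}{\rm Av}\,F\!\left(\frac{\rho_\pm+e^{i\phi}\rho_\mp}{\sqrt2}\right).$$

At $\rho_\pm=2^{-1/2}$, both $v_\pm$ equal $v$. Let $Q_\tau$ be the square $|\rho_\pm-2^{-1/2}|\le\tau$.

We have $|DF(c)|\le(1+\alpha)\chi|c|^\alpha$. Hölder's inequality, (9) and $\beta^{2/(\alpha+2)}\ge1/2$ give ${\rm Av}|c|^\alpha\le2\beta|\rho|^\alpha$. Thus $|\nabla v_\pm|\le C(1+\alpha)v$ on $Q_{1/(10+10\alpha)}$. Choose

$$\tau=\frac{\tau_0\,\Delta}{(1+\alpha)v},$$

with $\tau_0\le1/20$ an absolute constant so small that $|v_\pm-v|\le\Delta/2$ on $Q_{2\tau}$.

The averaged equation is solved by

$$w_\pm=\rho_\pm(\delta_\pm-h')^{-1}\xi,\qquad \delta_\pm-\Sigma(\delta_\pm)=v_\pm(\rho).$$

On $(b,\infty)$ we have $\Sigma>0$ and $1-\Sigma'\ge1$. So the root $\delta_\pm$ is unique, with $\delta_\pm\ge R+\Delta/4$ and $|\nabla\delta_\pm|\le|\nabla v_\pm|$. The Jacobian is invertible, because $\delta_\pm-\zeta$ has no zero in the disc and eliminating $w$ leaves the factors $\rho_\pm(1-\Sigma')$.

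By Step 1, the rung amplitudes of $\Phi_J$ are $C^1$-close to the polar coordinates $\rho_\pm e^{-i\theta_\pm}$. For large $J$, the breathers therefore form an invariant graph $u=U(a)$ over a neighborhood of

$${\cal A}=\{a:(|a_+|,|a_-|)\in Q_\tau\}.$$

The limit of $U_\pm$ corresponds to $\varphi=a_\pm/(\delta_\pm-\zeta)$. Hence, on $\cal A$,

$$\|U\|\le C\sqrt{bS}/\Delta,\qquad \|DU\|_*\le L=C(1+\alpha)v/\Delta^2. \tag{16}$$

*Step 3: radiation.* Let the solution have $a(t)\in\cal A$ on $[0,T]$. Put $r=u-U(a)$ and $y_\pm=\langle\xi|r_\pm\rangle$. If $X(a)$ is the velocity of $a$ along the breathers, then $\dot a=X(a)-iy$. Subtracting the tail equation of the breathers gives the exact relation

$$\dot r_\pm=-i(h'\pm J)r_\pm+\Gamma_\pm,\qquad \Gamma=DU(a)[iy]. \tag{17}$$

The terms $\pm J$ only produce phases, which do not affect the estimates below.

The bound $S/\pi$ on the spectral density of $\xi$ gives the smoothing inequality

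$$\Bigl\|\int e^{ish'}\xi\,k(s)\,ds\Bigr\|\le\sqrt{2S}\,\|k\|_{L^2}$$

and its dual. By Cauchy's formula, each $\Gamma_\pm(t)$ is an integral of the vectors $(\zeta-h')^{-1}\xi$ over the circle $|\zeta|=R$, with coefficients bounded by $\|\Gamma_\pm(t)\|_*$. On that circle $\|(\zeta-h')^{-1}\|\le4/\Delta$. Moreover, for ${\rm Im}\,\omega>0$,

$$|\langle\xi|(\omega-h')^{-1}(\zeta-h')^{-1}|\xi\rangle|=\left|\frac{\Sigma(\omega)-\Sigma(\zeta)}{\omega-\zeta}\right|\le\frac{8S}\Delta .$$

This is immediate for $|\omega-\zeta|\ge\Delta/4$, and follows from the maximum principle otherwise.

Duhamel's formula, Plancherel's theorem and $\|\Gamma\|_*\le L|y|$ now give, with $L^2$ norms on $[0,T]$,

$$\begin{aligned}\|y\|_{L^2}&\le\sqrt{2S}\,\|r(0)\|+\frac{8RSL}\Delta\|y\|_{L^2},\\ \|r(t)\|&\le\|r(0)\|+\frac{4RL\sqrt{2S}}\Delta\|y\|_{L^2}.\end{aligned} \tag{18}$$

Since $RSL/\Delta\le C\epsilon$, a small $\epsilon_0$ yields $\|y\|_{L^2}\le2\sqrt{2S}\|r(0)\|$ and $\|r(t)\|\le2\|r(0)\|$, whatever the value of $T$. As $r(0)=-U(a(0))$, we obtain from (16)

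$$\|u(t)\|^2\le CbS/\Delta^2\le C\epsilon\tau .$$

*Step 4: conservation laws.* The energy is

$${\cal E}=J(\|\psi_+\|^2-\|\psi_-\|^2)+\sum_\pm\langle\psi_\pm|h|\psi_\pm\rangle+\frac{2\chi}{\alpha+2}|c|^{\alpha+2}.$$

Its conservation, together with that of the norm, gives

$$\bigl||a_\pm|^2-\tfrac12\bigr|\le\|u\|^2+(b+\chi)/J. \tag{19}$$

For small $\epsilon_0$ and large $J$, the right side is less than $\tau/2$. Thus $a(t)$ never reaches the boundary of $\cal A$, and the estimates of Step 3 hold for all time.

Next, $|c|^2=\frac12|a|^2+{\rm Re}\,\bar a_+a_-$. The last term has time average $O(1/J)$, because $\frac d{dt}(\bar a_+a_-)=2iJ\bar a_+a_-+O(b+\chi)$. This proves the bound on $P_0$.

Finally, $y\in L^2(0,\infty)$, so the smoothing estimate shows that $e^{it(h'\pm J)}r_\pm(t)$ converges. The limit lies in the absolutely continuous subspace generated by $\xi$, so $r(t)\to0$ weakly. The graph of $U$ is compact, so the cross terms between $r$ and the breather vanish in the norm and in the energy. The squared norm and the energy of the breather part therefore converge.

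These two quantities determine $\rho$. As $J\to\infty$, the squared norm and ${\cal E}/J$ tend in $C^1$ to $N_+\pm N_-$, where $N_\pm=\rho_\pm^2+\|w_\pm\|^2$. The Jacobian of $(N_+,N_-)$ is ${\rm diag}(2\rho_\pm)+O(\epsilon)$, which is within $1/2$ of $\sqrt2$ times the identity on the convex set $Q_{2\tau}$. The map is thus injective for large $J$, and $\rho(t)$ converges. ∎

***Completely nonlinear lattices.*** We now set $\chi_{\bf n}=\chi=Kb$ on every site of the bilayer over $\mathbb Z^d$, with $b=2d$.

**(III)** *Fix $\alpha>1$ and $K$ with $1/(2\beta)<K<2^{\alpha/2}$. For $d$ large enough, and then $J$ large enough, the single-site excitation keeps probability $1-O(d^{-1/4})$ on its rung for all time, and $P_0\ge\frac12-O(d^{-1/4})$. There is no nonzero stationary state of norm at most one with energy outside the open bands.*

The ends of this window again differ by the factor $\kappa$. For the cubic equation it is $4/3<K<2$.

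Equation (8) now holds with the sitewise force

$${\cal F}_\pm=2^{-1/2}\left[F\!\left(\frac{\psi_++\psi_-}{\sqrt2}\right)\pm F\!\left(\frac{\psi_+-\psi_-}{\sqrt2}\right)\right].$$

Constants below may depend on $\alpha$ and $K$, but not on $d$.

*Absence of stationary states.* Any stationary state has $E=\pm J+x$ with $|x|\le b+\chi$. The two signs are treated alike, so take the upper one. By hypothesis $|x|\ge b$.

Let $m=\alpha+2$, with dual exponent $m'$. The equation for $\psi_-$ gives $\|\psi_-\|_m=O(1/J)\|\psi_+\|_m$. Since $h$ has no eigenvalues, $(h/x)^k\psi_+\to0$, and hence $\psi_+=\sum_{k\ge0}x^{-k-1}h^k{\cal F}_+$. Using $|{\cal F}_+|\le\chi2^{-\alpha/2}(|\psi_+|+|\psi_-|)^{\alpha+1}$ and $0<\|\psi_+\|_m\le1$, we find

$$1\le K2^{-\alpha/2}[1+O(1/J)]\sum_{k\ge0}\|(h/b)^k\|_{m'\to m}. \tag{20}$$

By interpolation, the $k$th term is at most $\pi_k^{\alpha/m}$, where $\pi_k$ is the largest $k$-step probability of the simple random walk. For $k\ge1$, $\pi_k\le1/2d$. Also, $\pi_k$ is at most the mean of $|d^{-1}\sum_j\cos\theta_j|^k$ over the Brillouin zone. By convexity this mean is nonincreasing in $d$, so $\pi_k\le C_Dk^{-D/2}$ for all $d\ge D$.

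Choose $D>2m/\alpha$. By dominated convergence the sum in (20) tends to one as $d\to\infty$, which contradicts $K<2^{\alpha/2}$.

*Trapping.* Fix $0<\nu<(\alpha-1)/(4\alpha+2)$, which implies $\nu<1/4$. Put $1/q=\frac12+\nu$ and $1/p=\frac12-\nu$. We apply Step 1 in $\ell^q$.

Both sites of the rung are now nonlinear, so $v_\pm$ is doubled. The averaged equation is

$$w_\pm=(\delta_\pm-h')^{-1}\bigl[\rho_\pm\xi+{\rm Av}\,{\cal F}^\phi_\pm(w)\bigr],\qquad \delta_\pm=2v_\pm(\rho)+\langle\xi|w_\pm\rangle/\rho_\pm .$$

Because $2\beta K>1$, we can fix $\tau$, independent of $d$, so that $2v_\pm-b\ge b/C$ on $Q_{2\tau}$.

We have $\|\xi\|_q=b^{1/2+\nu}$, $\|\xi\|_p=b^{1/2-\nu}$ and $\|h'\|_{q\to q}\le b$. For a suitable $C_1$, the right sides therefore map the set

$$|\delta_\pm-2v_\pm|\le\sqrt b,\qquad \|w\|_q\le C_1b^{\nu-1/2}$$

into itself. In the variables $(\delta/b,w)$, the derivative of this map tends to zero as $d\to\infty$. The fixed point is thus unique and nondegenerate, and differentiation gives $\|\partial_\rho w\|_q\le Cb^{\nu-1/2}$. For large $J$ we obtain an invariant graph over $\cal A$ with

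$$\|U\|_q+\|DU\|_q\le Cb^{\nu-1/2}.$$

Equation (17) holds with $\Gamma=DU[iy]-i[{\cal F}(U+r)-{\cal F}(U)]$. Suppose that $a\in\cal A$ and $\|r\|_2\le b^{2\nu-1/2}$ on $[0,T]$. Hölder's inequality gives $\||u|^\alpha r\|_q\le\|u\|_2^\alpha\|r\|_p$, so

$$\|\Gamma\|_q\le Cb^{\nu-1/2}|y|+Cb^{1+\alpha(2\nu-1/2)}\|r\|_p . \tag{21}$$

Remove the phases $e^{\mp iJt}$. Extend $r$ and $\Gamma$ by zero at site $0$, and set $\Gamma=0$ after time $T$. Then $\dot r=-ihr+iy|0\rangle+\Gamma$. Let $\tilde r$ solve the same problem without the term in $y$.

By (7) and interpolation, $\|e^{-ith}\|_{q\to p}\le(1+t^2)^{-2\nu\gamma d}$. The $L^1$ and $L^2$ norms of this function are $O(b^{-1/2})$ and $O(b^{-1/4})$. Hence

$$\|\tilde r\|_{L^2\ell^p}\le C\Lambda,\qquad \Lambda=b^{-1/4}\|r(0)\|_q+b^{-1/2}\|\Gamma\|_{L^2\ell^q}.$$

In Laplace transforms, the vanishing of $r$ at site $0$ reads $g\,y=\tilde r_0$. The equation for $\tilde r$ at that site reads $\omega\tilde r_0=\langle\xi|\tilde r\rangle$. Together they give $y=\langle\xi|\tilde r\rangle-\Sigma\,\tilde r_0$. Since $S\le C\sqrt d$, it follows that

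$$\|y\|_{L^2}\le Cb^{1/2+\nu}\Lambda,\qquad \|r\|_{L^2\ell^p}\le C\Lambda+Cb^{-1/2}\|y\|_{L^2}\le Cb^\nu\Lambda .$$

Inserting these bounds into (21) yields

$$\Lambda\le Cb^{\nu-3/4}+C\bigl[b^{2\nu-1/2}+b^{(1-\alpha)/2+\nu(2\alpha+1)}\bigr]\Lambda .$$

Both exponents in the bracket are negative, so $\Lambda\le Cb^{\nu-3/4}$ for large $d$. Therefore

$$\|r(t)\|_2^2\le\|r(0)\|_2^2+2\|r\|_{L^2\ell^p}\|\Gamma\|_{L^2\ell^q}\le Cb^{3\nu-1}.$$

This improves the assumed bound on $r$ and gives $\|u\|_2^2=O(d^{-1/4})$. The total nonlinear energy is at most $\chi$, so (19) still holds and keeps $a$ in the interior of $\cal A$. By continuity the estimates hold for all time, and the bound on $P_0$ follows as in Step 4. ∎

A stationary bound state is therefore not a necessary precursor of selftrapping. In these lattices the excitation is held by a breather with one frequency above each band, and such a breather needs less nonlinearity than a stationary state does. The ratio of the two impurity thresholds is universal in the limit (11), but it is less than one.

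Our results do not conflict with the computations of Ref. [1], which concern single-band lattices, and we do not decide the conjecture for those. We have not computed how large $J$ and $d$ must be. In the completely nonlinear case we have neither proved escape below the window nor excluded stationary states embedded in the bands.

---

[1] C. A. Bustamante and M. I. Molina, arXiv:cond-mat/9910279.

[2] H. Yue, M. I. Molina, P. G. Kevrekidis and N. I. Karachalios, arXiv:1305.3305.

[3] P. G. Kevrekidis, J. A. Espinola-Rocha, Y. Drossinos and A. Stefanov, arXiv:0711.1895.

[4] Y. Shi and T. G. Wong, arXiv:2605.20464.

[5] O. Cohen, T. Schwartz, J. W. Fleischer, M. Segev and D. N. Christodoulides, Phys. Rev. Lett. **91**, 113901 (2003); A. A. Sukhorukov and Yu. S. Kivshar, *ibid.* **91**, 113902 (2003); D. Mandelik *et al.*, *ibid.* **90**, 253902 (2003).

[6] M. Johansson and S. Aubry, Nonlinearity **10**, 1151 (1997).

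[7] P. Panayotaros, Physica D **237**, 829 (2008).

[8] A. Soffer and M. I. Weinstein, Commun. Math. Phys. **133**, 119 (1990); C.-A. Pillet and C. E. Wayne, J. Differential Equations **141**, 310 (1997).

[9] D. Bambusi, Commun. Math. Phys. **324**, 515 (2013); M. Maeda, arXiv:1412.3213.

[10] T. Kato, Math. Ann. **162**, 258 (1966).

[11] E. N. Economou, *Green's Functions in Quantum Physics* (Springer, Berlin); T. Horiguchi, J. Math. Phys. **13**, 1411 (1972).

[12] L. J. Landau, J. London Math. Soc. **61**, 197 (2000).
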